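\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.12in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\D}{\mathbb D}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,d}

\title{A Short Proof of the Sharp Harmonic-Mean Bound\\
for Neumann Eigenvalues on Surfaces\\
and Elementary Counterexamples in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Consider a simply connected Lipschitz surface of area $M$ and
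curvature at most $K>0$, with $KM<4\pi$, whose conformal factor is bounded
and may degenerate at the boundary. Hu--Liu--Wu--Zou, building on
Provenzano--Savo and Chen--Yang, proved that its first two positive Neumann
eigenvalues obey
\[
 \frac1{\mu_2}+\frac1{\mu_3}\geq\frac2{\mu_2(D_K(M))},
\]
with equality only for the spherical cap $D_K(M)$ of curvature $K$ and area
$M$. We obtain the inequality and its equality case from one explicit trial
function. The proof works directly on the given surface. It does not use the
smooth case, any approximation, or any auxiliary eigenvalue problem.

We also give a short proof of their second theorem, that the geodesic ball
does not always maximize $\mu_2$ among simply connected domains of given
volume in $\Sph^n$, $n\geq3$. It is enough to remove from the sphere small
equal balls whose centers span $\mathbb R^{n+1}$.
\end{abstract}

\section{Introduction}

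Let $\Om\subset\mathbb C$ be a bounded Lipschitz domain carrying the metric
$g=\omega|dz|^2$, where the weight $\omega\in C^2(\Om)$ is positive and
bounded. The area measure and the Gaussian curvature of $g$ are
\[
 dv_g=\omega\dd A,\qquad K_g=-\frac{\Delta\log\omega}{2\omega}.
\]
We study the weak form of the Neumann problem
\[
 \begin{cases}
  -\Delta u=\mu\,\omega u&\text{in }\Om,\\
  \partial_\nu u=0&\text{on }\partial\Om.
 \end{cases}
\]
By Poincar\'e's inequality, $\int|\nabla u|^2\dd A+\int u^2\dd v_g$ is
equivalent to the squared norm of $H^1(\Om)$, and by Rellich's theorem this
space embeds compactly in $L^2(dv_g)$. The spectrum is therefore a sequence
\[
 0=\mu_1(\Om;\omega)<\mu_2(\Om;\omega)\leq\mu_3(\Om;\omega)\leq\cdots
\]
with the usual variational descriptions. For $K>0$ and $0<M<4\pi/K$, we write
$D_K(M)$ for the cap of area $M$ on the sphere of curvature $K$.

Szeg\H{o} \cite{Szego} showed that the disk minimizes $1/\mu_2+1/\mu_3$ among
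simply connected plane domains of given area. For simply connected surfaces of
area $M$ with $K_g\leq K$, the minimality of $D_K(M)$ was proved by Bandle
\cite{Bandle72} when $KM\leq2\pi$, and by Langford--Laugesen
\cite[Theorem~1.1]{LL} when $KM\leq(16/17)4\pi$. Two conjectures of \cite{LL}
concern us here.

\smallskip
\noindent\textbf{Conjecture 1.2 of \cite{LL}.} The cap remains a minimizer in
the whole range $KM<4\pi$.

\smallskip
\noindent\textbf{Conjecture 1.3 of \cite{LL}.} Among Lipschitz domains of given
volume in $\Sph^n$, the geodesic ball has the largest $\mu_2$.

\smallskip
Toward the first conjecture, Provenzano--Savo \cite[Theorem~1.3]{PS} proved
$\mu_2\leq\mu_2(D_K(M))$ for smooth surfaces. They attach to each pole in
$\Om$ a singular Sturm--Liouville problem along the level lines of the Green
function. Its lowest eigenvalue is compared with that of the cap through the
Feynman--Hellmann formula and a Riccati equation (see also
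\cite[Lemma~3.3]{MPS}), and its ground state is followed as the pole moves, in
order to find a trial function of mean zero. Chen--Yang
\cite[Corollary~3.2]{CY} deduced the harmonic-mean bound for smooth surfaces
from these results. Hu--Liu--Wu--Zou \cite{HLWZ} then reached the Lipschitz
case by approximating both the domain and the metric, and settled equality by
a compactness argument for the poles. Their main theorem is the following.

\begin{theorem}[{\cite[Theorem~1.1]{HLWZ}}]\label{thm:main}
Suppose that the bounded Lipschitz domain $\Om\subset\mathbb C$ is simply
connected and that $\omega\in C^2(\Om)\cap L^\infty(\Om)$ is positive in
$\Om$. Put $M=\int_\Om\omega\dd A$, and assume that $K_g\leq K$ for a constant
$K>0$ with $KM<4\pi$. Then
\begin{equation}\label{eq:main}
 \frac1{\mu_2(\Om;\omega)}+\frac1{\mu_3(\Om;\omega)}
 \geq\frac2{\mu_2(D_K(M))}.
\end{equation}
The two sides are equal precisely when some conformal diffeomorphism
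$\Phi:\D\to\Om$ satisfies
\begin{equation}\label{eq:model}
 \omega(\Phi(z))|\Phi'(z)|^2=\sigma_*(z):=
 \frac{M(1-b)}{\pi(1-b+b|z|^2)^2},\qquad b=\frac{KM}{4\pi},
\end{equation}
that is, when $(\Om,g)$ is isometric to the interior of $D_K(M)$.
\end{theorem}

\begin{corollary}\label{cor:single}
In the same setting $\mu_2(\Om;\omega)\leq\mu_2(D_K(M))$, with the same case of
equality.
\end{corollary}

Our proof replaces the ground states of \cite{PS} by a formula. Map $\Om$
conformally onto the unit disk $\D$, and let $r(a)$ be the radius of the
centered disk whose $g$-area is $a$. Let $f(a)$ be the radial factor of the
eigenfunction of the cap, also written as a function of enclosed area. Up to a
constant, our trial function is
\begin{equation}\label{eq:formula}
 z\longmapsto z\int_0^M
 \left(1+\frac1{\max\{|z|,r(a)\}^2}\right)r(a)f(a)\dd a.
\end{equation}
A single pointwise inequality bounds its Rayleigh quotient and identifies the
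case of equality. The formula still makes sense when the conformal map
degenerates to a constant, so centering needs only dominated convergence and
Brouwer's theorem. No derivative of the metric or of $r$ occurs in
\eqref{eq:formula}, and the boundary of $\Om$ needs no attention.

The closest earlier idea is due to Liu--Long--Zou \cite{LLZ}. In their
two-disk bound for $\mu_3$, they observe that the isoperimetric inequality
shortens distances between Green levels and hence increases a positive kernel.
Inequality \eqref{eq:kernel-order} below is the one-pole form of that
comparison, and we claim no novelty for it. Their profile, like that of
\cite{PS}, is an optimizer whose continuity up to degenerate poles has to be
proved. The point of the present paper is that no optimizer is needed: one
step of the classical inverse iteration, started from $f$, already gives the
sharp bound. The use of a profile that depends on the metric comes from
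\cite{PS}, the area comparison from \cite{Bandle72}, and the centering by
M\"obius maps from \cite{Szego}.

The second conjecture was disproved for $n=2$ by
Bucur--Laugesen--Martinet--Nahon \cite{BLMN}, who cut four thin ellipses out
of a large cap. Provenzano--Savo \cite[Theorem~1.2]{PS} showed that the sphere
with two small antipodal holes is another counterexample. The construction of
\cite{BLMN} was carried to higher dimensions in \cite{HLWZ}, where an
ellipsoidal hole means the exponential image of an ellipsoid in a tangent
space.

\begin{theorem}[{\cite[Theorem~1.3]{HLWZ}}]\label{thm:counter}
In each dimension $n\geq3$, some smooth simply connected domain
$\Om\subset\Sph^n$ with $|\Sph^n|/2<|\Om|<|\Sph^n|$ satisfies
\begin{equation}\label{eq:counter}
 \mu_2(\Om)>\mu_2(B),\qquad
 \sum_{j=2}^{n+1}\frac1{\mu_j(\Om)}<\frac n{\mu_2(B)},
\end{equation}
where $B$ is a geodesic ball with $|B|=|\Om|$. One can take for $\Om$ a
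geodesic ball minus $2n$ disjoint interior oblate ellipsoidal holes, so that
$\partial\Om$ has $2n+1$ components.
\end{theorem}

As in the antipodal example of \cite{PS}, we regard both $\Om$ and $B$ as
perturbations of the whole sphere. Round holes then suffice, and their effect
can be computed by separating variables. This avoids the general small-hole
expansion, the exterior problem for ellipsoids and the analysis of large caps
in \cite[Section~4]{HLWZ}.

Section~\ref{sec:prelim} recalls Bol's inequality and the form of the
eigenfunctions of a cap, and introduces the kernel. These two facts, which the
earlier proof also uses, are all that we quote beyond textbook theorems.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and
Theorem~\ref{thm:counter} in Section~\ref{sec:counter}.

\section{Area comparison and the radial Green kernel}\label{sec:prelim}

In this section and the next, the hypotheses of Theorem~\ref{thm:main} are in
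force and $\lambda=\mu_2(D_K(M))$. Stereographic projection and a dilation
identify the cap with $(\D,\sigma_*|dz|^2)$.

\begin{proposition}[Bol's inequality \cite{Bandle80,Suzuki}]\label{prop:bol}
Let $\sigma\in C^2(\D)$ be positive, with $-\Delta\log\sigma\leq2K\sigma$ and
$K\int_\D\sigma\dd A\leq4\pi$. For $0<s<1$ put
$\mathcal A(s)=\int_{|z|<s}\sigma\dd A$. Then
\[
 \Bigl(\int_{|z|=s}\sqrt\sigma\,|dz|\Bigr)^2
 \geq\mathcal A(s)\bigl(4\pi-K\mathcal A(s)\bigr).
\]
\end{proposition}

For this $C^2$ formulation, take $u=\log(2K\sigma)$ in
\cite[Proposition~2.1]{GM}.

\begin{proposition}[{\cite[Proposition~4.1]{LL}}]\label{prop:cap}
The eigenvalue $\lambda$ of $(\D,\sigma_*|dz|^2)$ has a Neumann eigenfunction
$h(s)\cos\theta$, where $z=se^{i\theta}$, $h$ is smooth on $[0,1]$, $h(0)=0$,
and $h>0$ on $(0,1]$.
\end{proposition}

Let $W:\Om\to\D$ be a conformal diffeomorphism with inverse $\Phi$. The
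density $\sigma=(\omega\circ\Phi)|\Phi'|^2$ has integral $M$ and satisfies the
hypotheses of Proposition~\ref{prop:bol}, since $\log|\Phi'|$ is harmonic. The
function $\mathcal A(s)=v_g(\{|W|<s\})$ is $C^1$, has positive derivative, and
maps $(0,1)$ onto $(0,M)$. We call its inverse $r$ the \emph{radius function}
of $W$. For continuous $F$ on $[0,1]$,
\begin{equation}\label{eq:area-variable}
 \int_\Om F(|W|)\dd v_g=\int_0^MF(r(a))\dd a.
\end{equation}
For the density $\sigma_*$ the enclosed area is $Ms^2/(1-b+bs^2)$, so the
radius function of the cap is
\[
 \rho(a)=\left(\frac{4\pi-KM}{M}\cdot\frac a{4\pi-Ka}\right)^{1/2}.
\]

\begin{lemma}\label{lem:radius}
The ratio $r/\rho$ is nonincreasing on $(0,M)$, and $r\geq\rho$. If
$r\equiv\rho$, then $\sigma=\sigma_*$.
\end{lemma}

\begin{proof}
At $s=r(a)$, the inequalities of Bol and Cauchy--Schwarz give
\begin{equation}\label{eq:bol-cs}
 a(4\pi-Ka)\leq\Bigl(\int_{|z|=s}\sqrt\sigma\,|dz|\Bigr)^2
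 \leq2\pi s\mathcal A'(s).
\end{equation}
The left side is $2\pi/(\log\rho)'(a)$ and the right side is
$2\pi/(\log r)'(a)$. Hence $r/\rho$ is nonincreasing, and its limit as
$a\uparrow M$ is $1$. If $r\equiv\rho$, then Cauchy--Schwarz is an equality on
every circle, so $\sigma$ is radial. A radial density is determined by its
radius function, and thus $\sigma=\sigma_*$.
\end{proof}

Let $\mathcal L$ be the space of real Lipschitz functions on $[0,1]$ that
vanish at $0$, and set
\[
 E(v,y)=2\pi\int_0^1\Bigl(sv'y'+\frac{vy}s\Bigr)\dd s,
 \qquad v,y\in\mathcal L.
\]
For $v\in\mathcal L$, the functions $v(s)\cos\theta$ and $v(s)\sin\theta$ are
Lipschitz on $\D$, and each has Dirichlet integral $E(v,v)/2$. The Green
kernel of $E$ is
\[
 k(s,t)=\frac1{4\pi}\left(st+\frac{\min\{s,t\}}{\max\{s,t\}}\right),
\]
in the sense that
\begin{equation}\label{eq:reproduce}
 E(k(\cdot,t),y)=y(t),\qquad y\in\mathcal L,\quad0<t<1.
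\end{equation}
Indeed, the integrand of $E(v,y)$ is $(sy)'$ where $v=s$, and $-(y/s)'$ where
$v=1/s$. Therefore
\[
 2E(k(\cdot,t),y)
 =t\bigl[sy\bigr]_0^1+\frac1t\bigl[sy\bigr]_0^t-t\bigl[y/s\bigr]_t^1=2y(t).
\]

Put $f=h\circ\rho$. Then $0<f\leq C\rho$, where $C$ is the Lipschitz constant
of $h$. Testing the eigenvalue equation of the cap with $y(s)\cos\theta$ gives
$E(h,y)=\lambda\int_0^My(\rho(\alpha))f(\alpha)\dd\alpha$ for
$y\in\mathcal L$. With $y=k(\cdot,\rho(a))$ this becomes
\begin{equation}\label{eq:cap-integral}
 f(a)=\lambda\int_0^Mk(\rho(a),\rho(\alpha))f(\alpha)\dd\alpha,
 \qquad0<a<M.
\end{equation}

\section{The harmonic-mean inequality and equality rigidity}\label{sec:main}

Given a conformal diffeomorphism $W:\Om\to\D$ with radius function $r$, define
\begin{equation}\label{eq:trial}
 v(s)=\lambda\int_0^Mk(s,r(\alpha))f(\alpha)\dd\alpha,
 \qquad U=v(|W|)\frac W{|W|},
\end{equation}
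with $U=0$ at the zero of $W$. The function $k(\cdot,t)$ vanishes at $0$ and
has Lipschitz constant at most $1/t$, while $f\leq C\rho\leq Cr$. Hence
$v\in\mathcal L$.

\begin{lemma}\label{lem:energy}
For every $W$,
\[
 0<E(v,v)\leq\lambda\int_\Om|U|^2\dd v_g,
\]
and the second inequality is strict unless $r\equiv\rho$.
\end{lemma}

\begin{proof}
For $a\leq\alpha$, Lemma~\ref{lem:radius} gives
$r(a)r(\alpha)\geq\rho(a)\rho(\alpha)$ and
$r(a)/r(\alpha)\geq\rho(a)/\rho(\alpha)$. Adding these and using the symmetry
of $k$, we get
\begin{equation}\label{eq:kernel-order}
 k(r(a),r(\alpha))\geq k(\rho(a),\rho(\alpha))
 \qquad\text{for all }a,\alpha\in(0,M).
\end{equation}
Comparison of \eqref{eq:trial} with \eqref{eq:cap-integral} now shows that
\begin{equation}\label{eq:pointwise}
 v(r(a))\geq f(a)>0.
\end{equation}
By Fubini's theorem (the integrands are bounded) and \eqref{eq:reproduce},
followed by \eqref{eq:pointwise} and \eqref{eq:area-variable},
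\[
 E(v,v)=\lambda\int_0^Mv(r(a))f(a)\dd a
 \leq\lambda\int_0^Mv(r(a))^2\dd a=\lambda\int_\Om|U|^2\dd v_g.
\]
If $r\not\equiv\rho$, then $r(\alpha)>\rho(\alpha)$ on an interval. For these
$\alpha$ the inequality \eqref{eq:kernel-order} is strict, so
\eqref{eq:pointwise} is strict for every $a$.
\end{proof}

\begin{lemma}\label{lem:center}
The map $W$ can be chosen so that $\int_\Om U\dd v_g=0$.
\end{lemma}

\begin{proof}
Fix a Riemann map $W_0:\Om\to\D$ and put
\[
 W_\zeta=\frac{W_0+\zeta}{1+\bar\zeta W_0},\qquad\zeta\in\overline\D.
\]
At each point of $\Om$ this is continuous in $\zeta$. If $|\zeta|<1$, let
$r_\zeta$ be the radius function of $W_\zeta$. If $|\zeta|=1$, then
$W_\zeta\equiv\zeta$, and we set $r_\zeta\equiv1$.

Fix $a\in(0,M)$. For $0<s<1$, the area
$\mathcal A_\zeta(s)=v_g(\{|W_\zeta|<s\})$ is continuous in
$\zeta\in\overline\D$ by dominated convergence, because each set
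$\{|W_\zeta|=s\}$ is null. Moreover, $r_\zeta(a)-s$ has the same sign as
$a-\mathcal A_\zeta(s)$, also when $|\zeta|=1$. The sets
$\{\zeta:r_\zeta(a)>s\}$ and $\{\zeta:r_\zeta(a)<s\}$ are therefore open in
$\overline\D$, so $\zeta\mapsto r_\zeta(a)\in(0,1]$ is continuous.

For $\zeta\in\overline\D$ define
\[
 U_\zeta=\frac\lambda{4\pi}W_\zeta\int_0^M
 \left(1+\frac1{\max\{|W_\zeta|,r_\zeta(a)\}^2}\right)r_\zeta(a)f(a)\dd a.
\]
When $|\zeta|<1$, this is the function \eqref{eq:trial} for $W=W_\zeta$. The
integrand is continuous in $\zeta$ and bounded by $2f/r_\zeta\leq2C$. Hence
$V(\zeta)=\int_\Om U_\zeta\dd v_g$ is continuous on $\overline\D$. On the unit
circle,
\[
 V(\zeta)=\Bigl(\frac{\lambda M}{2\pi}\int_0^Mf\dd a\Bigr)\zeta,
\]
a positive multiple of $\zeta$. By Brouwer's theorem, $V$ has a zero in $\D$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:main}]
Write $\mu_j=\mu_j(\Om;\omega)$, let $\phi$ be a real eigenfunction for
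$\mu_2$, and take $W$ from Lemma~\ref{lem:center}. Multiplying $W$ by a
unimodular constant leaves $r$ and $v$ unchanged and multiplies $U$ by that
constant. We may thus assume that $\int_\Om U\phi\dd v_g$ is real. In
$L^2(dv_g)$, the function $\operatorname{Re}U$ is then orthogonal to $1$, and
$\operatorname{Im}U$ is orthogonal to both $1$ and $\phi$.

These two functions are bounded and locally Lipschitz. By conformal invariance
each has Dirichlet integral $E(v,v)/2$, so they belong to $H^1(\Om)$.
Lemma~\ref{lem:energy} and Rayleigh's principle give
\begin{equation}\label{eq:chain}
 \frac{E(v,v)}\lambda
 \leq\int_\Om(\operatorname{Re}U)^2\dd v_g
    +\int_\Om(\operatorname{Im}U)^2\dd v_g
 \leq\frac{E(v,v)}2\Bigl(\frac1{\mu_2}+\frac1{\mu_3}\Bigr).
\end{equation}
Dividing by $E(v,v)>0$ proves \eqref{eq:main}.
\end{proof}

\subsection{Equality rigidity}

\begin{proof}[Equality case of Theorem~\ref{thm:main}]
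Equality in \eqref{eq:main} forces equality throughout \eqref{eq:chain}. Then
$r\equiv\rho$ by Lemma~\ref{lem:energy}, and $\Phi=W^{-1}$ satisfies
\eqref{eq:model} by Lemma~\ref{lem:radius}.

Conversely, let $\Phi$ satisfy \eqref{eq:model}. The function $\phi\circ\Phi$
on the cap has the same mean, $L^2$ norm and Dirichlet integral as $\phi$ on
$(\Om,g)$. It lies in $H^1(\D)$ because $\inf\sigma_*>0$. Hence
$\lambda\leq\mu_2\leq\mu_3$, which gives the reverse of \eqref{eq:main}.

Finally, \eqref{eq:model} says that $\Phi$ is an isometry. Any isometry from
$(\D,\sigma_*|dz|^2)$ onto $(\Om,g)$ is holomorphic or antiholomorphic, and in
the second case we may precompose it with $z\mapsto\bar z$. The two
descriptions of equality thus agree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
We have $2/\mu_2\geq1/\mu_2+1/\mu_3\geq2/\lambda$. So $\mu_2\leq\lambda$, and
$\mu_2=\lambda$ implies equality in \eqref{eq:main}. We have just seen that
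\eqref{eq:model} implies $\mu_2\geq\lambda$.
\end{proof}

\section{Higher-dimensional counterexamples}\label{sec:counter}

Let $n\geq3$. For a nonempty finite set $P\subset\Sph^n$ and small $\eps>0$,
let $\Om_\eps$ be the sphere with the closed geodesic balls of radius $\eps$
about the points of $P$ removed. Recall that $\mu_2(\Sph^n)=n$, that the
corresponding eigenfunctions are $\ell_\xi(x)=\xi\cdot x$ with
$\xi\in\mathbb R^{n+1}$, and that $\int_{\Sph^n}\ell_\xi^2=|\Sph^n|/(n+1)$
when $|\xi|=1$.

\subsection{Eigenvalue asymptotics for round holes}

Expansions of the following type go back to Ozawa \cite{Ozawa}; for general
holes see \cite[Proposition~3]{BLMN} and \cite[Lemma~4.1]{HLWZ}. The case that
we need has a direct proof.

\begin{lemma}\label{lem:holes}
Put $Q(\xi)=\sum_{p\in P}\bigl(n(\xi\cdot p)^2-1\bigr)$. As $\eps\to0$,
\begin{equation}\label{eq:holes}
 \mu_2(\Om_\eps)=n+c_n\eps^n\min_{|\xi|=1}Q(\xi)+o(\eps^n),
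 \qquad c_n=\frac{(n+1)|\Sph^{n-1}|}{(n-1)|\Sph^n|}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: An explicit corrector.}
Fix a unit vector $\xi$, and fix $\delta\in(0,\pi/2)$ so that the closed balls
of radius $\delta$ about the points of $P$ are disjoint. About $p\in P$ use
polar coordinates $x=p\cos t+\theta\sin t$, where $\theta$ is a unit vector
orthogonal to $p$. Then $\ell_\xi=y_0Y_0+y_1Y_1$, with
\[
 y_0=\cos t,\quad Y_0=\xi\cdot p,\qquad y_1=\sin t,\quad Y_1=\xi\cdot\theta.
\]
Each product $y_jY_j$ solves $\Delta u+nu=0$. By reduction of order, so does
$z_jY_j$, where
\[
 z_j(t)=y_j(t)\int_t^\delta\frac{ds}{y_j(s)^2\sin^{n-1}s}.
\]
As $t\to0$ we have $z_j=O(t^{1-n})$, $z_0'\sim-t^{1-n}$ and
$z_1'\sim-\frac{n-1}nt^{-n}$. The numbers $\beta_j=-y_j'(\eps)/z_j'(\eps)$
therefore satisfy
\[
 \beta_0\sim-\eps^n,\qquad\beta_1\sim\frac n{n-1}\eps^n.
\]

Set $\psi_\eps=\ell_\xi+\beta_0z_0Y_0+\beta_1z_1Y_1$ on each shell
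$\eps<t<\delta$, and $\psi_\eps=\ell_\xi$ on the rest of $\Om_\eps$. This
function is continuous, equals $\ell_\xi+O(\eps)$ uniformly, and has zero
normal derivative on $\partial\Om_\eps$. It solves
$\Delta\psi_\eps+n\psi_\eps=0$ away from the spheres $t=\delta$, where its
normal derivative jumps. Since $z_j'(\delta)\sin^{n-1}\delta=-1/y_j(\delta)$,
Green's formula gives, for $u\in H^1(\Om_\eps)$,
\begin{equation}\label{eq:green}
 \int_{\Om_\eps}(\nabla\psi_\eps\cdot\nabla u-n\psi_\eps u)
 =-\sum_{p\in P}\sum_{j=0}^1\frac{\beta_j}{y_j(\delta)}
 \int_{\Sph^{n-1}}u(\delta,\theta)Y_j\dd\theta.
\end{equation}
The averages of $Y_0^2$, $Y_0Y_1$ and $Y_1^2$ over $\Sph^{n-1}$ are
$(\xi\cdot p)^2$, $0$ and $(1-(\xi\cdot p)^2)/n$. Consequently, if the traces
of functions $u_\eps\in H^1(\Om_\eps)$ on the spheres $t=\delta$ converge
weakly in $L^2$ to those of $\ell_\xi$, then
\begin{equation}\label{eq:limit}
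 \eps^{-n}\int_{\Om_\eps}
 (\nabla\psi_\eps\cdot\nabla u_\eps-n\psi_\eps u_\eps)
 \longrightarrow\frac{|\Sph^{n-1}|}{n-1}\,Q(\xi).
\end{equation}

\smallskip
\emph{Step 2: The upper bound.}
Let $\xi$ minimize $Q$. Taking $u=1$ in \eqref{eq:green} shows that
$\psi_\eps$ has mean $O(\eps^n)$. Subtracting this mean changes
$\int\psi_\eps^2$ by only $O(\eps^{2n})$, and
$\int\psi_\eps^2\to|\Sph^n|/(n+1)$. Rayleigh's principle and \eqref{eq:limit}
with $u_\eps=\psi_\eps$ now give the upper bound in \eqref{eq:holes}.

\smallskip
\emph{Step 3: The lower bound.}
Take any sequence $\eps\to0$, and eigenfunctions $u_\eps$ for
$\mu_2(\Om_\eps)$ with $\int u_\eps^2=|\Sph^n|/(n+1)$. By Step~2 their
$H^1(\Om_\eps)$ norms are bounded. Choose a smooth vector field $X$ on
$\Sph^n\setminus P$ that equals $\partial_t$ in each punctured ball
$0<t<\delta$, so that $\operatorname{div}X=(n-1)\cot t$ there. As $X$ points
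into $\Om_\eps$ along the boundary,
$\int_{\Om_\eps}\operatorname{div}(u_\eps^2X)\leq0$. It follows that
\[
 \sum_{p\in P}\int_{\{\eps<t<\delta\}}u_\eps^2\cot t
 \leq C'\|u_\eps\|_{H^1(\Om_\eps)}^2,
\]
with $C'$ independent of $\eps$. The integral of $u_\eps^2$ over the points
within distance $\gamma$ of $P$ is thus $O(\gamma)$, uniformly in $\eps$.

Extend $u_\eps$ by zero. By this estimate and Rellich's theorem, a diagonal
subsequence converges to some $u$ strongly in $L^2(\Sph^n)$, and weakly in
$H^1(\Om_\gamma)$ for every small $\gamma>0$. The limit has mean zero and the
same $L^2$ norm as $u_\eps$, and $\int|\nabla u|^2\leq n\int u^2$ by Step~2 and
lower semicontinuity. Points are removable for $H^1$, so $u\in H^1(\Sph^n)$.
Hence $u=\ell_\xi$ for a unit vector $\xi$.

Build $\psi_\eps$ from this $\xi$. Weak $H^1$ convergence gives weak
convergence of the traces, so \eqref{eq:limit} applies. By the eigenvalue
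equation its left side is
$\eps^{-n}(\mu_2(\Om_\eps)-n)\int\psi_\eps u_\eps$, and the last integral tends
to $|\Sph^n|/(n+1)$. Along the subsequence, then,
\[
 \eps^{-n}(\mu_2(\Om_\eps)-n)\longrightarrow c_nQ(\xi)\geq c_n\min Q.
\]
Since the original sequence was arbitrary, the lower bound follows.
\end{proof}

\subsection{Construction of the counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $P$ consist of $N$ points that span $\mathbb R^{n+1}$. A geodesic ball $B$
with $|B|=|\Om_\eps|$ is the sphere with a single hole, whose radius $\eta$
satisfies $\eta^n\sim N\eps^n$. For a single hole $\min Q=-1$. Two
applications of Lemma~\ref{lem:holes} give
\begin{align*}
 \mu_2(B)&=n-c_nN\eps^n+o(\eps^n),\\
 \mu_2(\Om_\eps)&=n-c_nN\eps^n
   +nc_n\eps^n\min_{|\xi|=1}\sum_{p\in P}(\xi\cdot p)^2+o(\eps^n).
\end{align*}
The last minimum is positive because $P$ spans. Fix $\eps$ so small that
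$\mu_2(\Om_\eps)>\mu_2(B)$ and $|\Om_\eps|>|\Sph^n|/2$. The second inequality
in \eqref{eq:counter} follows from the first, as $\mu_j\geq\mu_2$ for
$j\geq2$. The domain $\Om_\eps$ is smooth and has $N$ boundary components.
Stretching the shells radially shows that it is diffeomorphic to
$\Sph^n\setminus P$, which is simply connected for $n\geq3$.

For the last assertion take $P=\{\pm e_1,\dots,\pm e_n,-e_{n+1}\}$. Then
$\Om_\eps$ is the ball of radius $\pi-\eps$ about $e_{n+1}$ with $2n$ round
holes on the equator. In normal coordinates $y$ about the center of each of
these holes, with $y_1$ along the meridian, apply the map
\[
 y\longmapsto\bigl(y_1-(1-\tau)\chi(y)y_1,\ y_2,\dots,y_n\bigr),
\]
where $\chi$ is a smooth cutoff supported in $|y|<\delta$ and equal to $1$ on
$|y|\leq\eps$. For $\tau<1$ close to $1$, this defines a diffeomorphism of
$\Sph^n$ that turns the $2n$ holes into oblate ellipsoids with semiaxes
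$\tau\eps,\eps,\dots,\eps$. It tends to the identity in $C^1$ as
$\tau\uparrow1$. Volume and, by the min--max principle, $\mu_2$ are continuous
under such deformations. For the same reason, $\mu_2$ of a ball is continuous
in its volume. The strict inequalities therefore persist for $\tau$ close to
$1$.
\end{proof}

\begin{remark}
The choice $P=\{e_1,\dots,e_{n+1}\}$ gives a simply connected counterexample
with only $n+1$ boundary components, all of them round spheres.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{Bandle72} C. Bandle, Isoperimetric inequality for some eigenvalues of
an inhomogeneous, free membrane, SIAM J. Appl. Math. {\bf 22} (1972), 142--147.

\bibitem{Bandle80} C. Bandle, {\it Isoperimetric inequalities and
applications}, Pitman, Boston, 1980.

\bibitem{BLMN} D. Bucur, R.~S. Laugesen, E. Martinet, M. Nahon, Spherical caps
do not always maximize Neumann eigenvalues on the sphere, Geom. Funct. Anal.
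{\bf 35} (2025), 1313--1345; arXiv:2503.15385.

\bibitem{CY} D. Chen, C. Yang, Sharp harmonic-mean inequalities for Neumann and
Aharonov--Bohm spectra, arXiv:2609.24488 (2026).

\bibitem{GM} C. Gui, A. Moradifam, The sphere covering inequality and its
applications, Invent. Math. {\bf 214} (2018), 1169--1204; numbering as in
arXiv:1605.06481.

\bibitem{HLWZ} H. Hu, M. Liu, Q. Wu, W. Zou, Sharp harmonic-mean bounds for
Neumann eigenvalues on Riemannian surfaces and counterexamples to geodesic ball
optimality on higher-dimensional spheres, arXiv:2609.35360 (2026).

\bibitem{LL} J.~J. Langford, R.~S. Laugesen, Maximizers beyond the hemisphere
for the second Neumann eigenvalue, Math. Ann. {\bf 386} (2023), 2255--2281.

\bibitem{LLZ} M. Liu, Z. Long, W. Zou, A sharp two-disk bound for the second
positive Neumann eigenvalue under a curvature upper bound, arXiv:2609.26609
(2026).

\bibitem{MPS} M. Michetti, L. Provenzano, A. Savo, Isoperimetric inequalities
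and sharp upper bounds for Aharonov--Bohm eigenvalues on surfaces,
arXiv:2604.11718 (2026).

\bibitem{Ozawa} S. Ozawa, Spectra of domains with small spherical Neumann
boundary, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 30} (1983), 259--277.

\bibitem{PS} L. Provenzano, A. Savo, On the isoperimetric inequality for the
first positive Neumann eigenvalue on the sphere, arXiv:2603.04236 (2026).

\bibitem{Suzuki} T. Suzuki, Global analysis for a two-dimensional elliptic
eigenvalue problem with the exponential nonlinearity, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire {\bf 9} (1992), 367--397.

\bibitem{Szego} G. Szeg\H{o}, Inequalities for certain eigenvalues of a
membrane of given area, J. Rational Mech. Anal. {\bf 3} (1954), 343--356.

\end{thebibliography}
\end{document}
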